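\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cyclotomic polynomials taking unit values]{A linear bound for the number of cyclotomic
  polynomials taking a unit value at an algebraic integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\alpha$ be a non-zero algebraic integer of degree $d$ which is not a root of unity. We prove
  that $\Phi_n(\alpha)$ is a unit for at most $(\frac12+o(1))d$ indices $n$, and hence that the same
  holds for $\alpha^n-1$. This answers Silverman's question on the existence of a bound linear in
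  $d$.

  More precisely, if $u$ conjugates of $\alpha$ lie on the unit circle, the number of such indices
  is at most $u/2+O(\sqrt{d}\,(\log 3d)^4)$, and the exponent of $d$ in the second term cannot be
  lowered.

  The result is deduced from an estimate for the norms of the $\Phi_n(\alpha)$ on average over an
  arbitrary set of indices, which is uniform in $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of times that a cyclotomic polynomial can take a unit value
at a given algebraic integer $\alpha$, assumed to be neither zero nor a root of unity. Call
$U(\alpha)$ the number of $n\geq1$ such that $\Phi_n(\alpha)$ is a unit, and $E(\alpha)$ the number
of $n\geq1$ such that $\alpha^n-1$ is a unit. We have $E(\alpha)\leq U(\alpha)$, and when $\alpha$
is itself a unit $E(\alpha)$ counts the exceptional units among its positive powers. The problem is
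to bound these numbers in terms of the degree $d$ of $\alpha$ alone.

Silverman proved in \cite{Silverman} that $U(\alpha)=O(d^{1+0.7/\log\log d})$, and his computations
with numbers of small Mahler measure led him to ask whether there is a bound linear in $d$.
Mossinghoff, Pinner and Vaaler constructed in \cite{MPV} numbers for which $E(\alpha)$ is at least a
constant times $\sqrt d$. Stewart \cite{Stewart1,Stewart2} later obtained upper bounds of order
$d(\log d)^4/(\log\log d)^3$ for the problem concerning $\alpha^n-1$. To our knowledge no linear
bound valid for every $\alpha$ was available, for either $E(\alpha)$ or $U(\alpha)$.

We give an affirmative answer to the question. If $M(\alpha)$ is the Mahler measure of $\alpha$ and
$u$ is the number of its conjugates of modulus $1$, we show in Theorem \ref{theo_units} that
\[
   U(\alpha)\leq \frac u2+O\left(\sqrt d\left(1+\frac{\log 3d}{\log M(\alpha)}\right)\right)
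   \leq \frac d2+O\left(\sqrt d\,\frac{(\log 3d)^4}{(\log\log 3d)^3}\right).
\]
For numbers with $u=O(\sqrt d)$ and $M(\alpha)\geq d$ this is $O(\sqrt d)$, which is the correct
order. We do not know whether the term $u/2$ can be removed, so the true order of the maximum of
$U(\alpha)$ over all numbers of degree $d$ is only located between $\sqrt d$ and $d$.

The norm of $\Phi_n(\alpha)$ is a resultant, and can be read as the product of the values of the
minimal polynomial of $\alpha$ at the primitive $n$-th roots of unity. Its logarithm is then a
Riemann sum for $\varphi(n)\log M(\alpha)$, which can be inaccurate for two reasons: a conjugate of
$\alpha$ may be very near to one of these roots, or the degree may be too large compared with $n$.
The first reason is dealt with, as in \cite{Silverman}, by linear forms in logarithms and by counting
conjugates. It is the second which is responsible for the bounds larger than $d$.

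The main point of the proof is to treat all the offending indices together. The corresponding roots
of unity are the zeros of a single integer polynomial with non-zero discriminant, and this forces
them to be well distributed as a whole, however the indices are chosen. We measure the distribution
with a regularized logarithmic energy and apply the Cauchy--Schwarz inequality, a technique used for
quantitative equidistribution by Favre and Rivera-Letelier \cite{FRL}. The same energy controls the
conjugates which are near the unit circle but not on it, because each of them is near its own mirror
image. This observation is due to Dimitrov and Habegger \cite{DH}, who used it to estimate the Riemann
sums one Galois orbit at a time, and we reprove it in the form we need.

The last section contains the proof of an elementary inequality on Euler's function, which is used to
pass from the number of roots of unity to the number of their orders.

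\section{Preliminaries}

Throughout the paper $\alpha$ is a non-zero algebraic integer of degree $d$ which is not a root of
unity, $f(x)$ is its minimal polynomial, and $u$ is the number of roots of $f$ of modulus $1$. The
constants $c_1,c_2,\dots$ are positive, absolute and effectively computable, and
$\log^+t=\max(0,\log t)$.

For $g(x)=a\prod_{i=1}^s(x-\gamma_i)$ the Mahler measure is $M(g)=|a|\prod_i\max(1,|\gamma_i|)$. We
put $m=\log M(\alpha)=\log M(f)$. By Dobrowolski's theorem \cite{Dobrowolski} we have
\begin{equation}\label{dobr}
   m\geq c_1\left(\frac{\log\log 3d}{\log 3d}\right)^3 .
\end{equation}
We call \emph{folded roots} of $g$ the $s$ points of the closed unit disc defined by
$\beta_i=\gamma_i$ if $|\gamma_i|\leq1$, and $\beta_i=1/\bar\gamma_i$ if $|\gamma_i|>1$. They need
not be distinct, even when the $\gamma_i$ are. For $|z|=1$ we have
$|z-\gamma_i|=\max(1,|\gamma_i|)\,|1-\beta_i\bar z|$, and so
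\begin{equation}\label{circle}
   |g(z)|=M(g)\prod_{i=1}^s|1-\beta_i\bar z|\qquad\text{for }|z|=1 .
\end{equation}

For $n\geq1$ consider the positive integer
\begin{equation}\label{res}
   R_n=|N_{\Q(\alpha)/\Q}(\Phi_n(\alpha))|=|\Res(f,\Phi_n)|=\prod_{\Phi_n(\zeta)=0}|f(\zeta)|,
\end{equation}
and put
\[
   \Delta_n=\log R_n-\varphi(n)m .
\]
Then $\Phi_n(\alpha)$ is a unit precisely when $\Delta_n=-\varphi(n)m$.

We first show that $\Delta_n$ can be comparable with $\varphi(n)m$ only if $n$ is bounded by a power
of $d$. The argument is standard and any power will do. We use the following case of the theorem of
Baker and W\"ustholz \cite{BW}. Let $\beta\neq0,1$ be algebraic of degree $d$, and let $H\geq e$ bound
the absolute values of the coefficients of its minimal polynomial over $\Z$. If $b_1,b_2$ are
integers of absolute value at most $B$, where $B\geq e$, and $\Lambda=b_1\log\beta+b_2\log(-1)$ is
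non-zero, the logarithms having their principal values, then
\[
   \log|\Lambda|\geq -c_2\,d^{8}\log H\log B .
\]

Let $\beta$ be a folded root of $f$ and let $1\leq k\leq n$. Since $\beta$ is a conjugate of $\alpha$
or of $1/\alpha$, it is not a root of unity and we can take $H=e^{d+m}\geq 2^dM(f)$. If
$|1-\beta^k|\leq\frac12$, the principal logarithm of $\beta^k$ is non-zero, has modulus at most
$2|1-\beta^k|$, and is equal to $k\log\beta+b\log(-1)$ for an integer $b$ with $|b|\leq k+1$. As we
always have $|1-\beta^k|\leq 2$, it follows that in every case
\[
   \bigl|\log|1-\beta^k|\bigr|\leq c_3\,d^8(d+m)\log 3n .
\]
The norm of $\alpha^k-1$ has absolute value $e^{km}\prod_i|1-\beta_i^k|$, the product being over the
folded roots of $f$. From $\Phi_n(x)=\prod_{k\mid n}(x^k-1)^{\mu(n/k)}$ we thus get
\[
   |\Delta_n|=\Bigl|\sum_{k\mid n}\mu(n/k)\sum_{i=1}^d\log|1-\beta_i^k|\Bigr|
   \leq c_3\,\tau(n)\,d^9(d+m)\log 3n,
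\]
where $\tau(n)$ is the number of divisors of $n$. Suppose now that
$|\Delta_n|\geq\eps\varphi(n)m$. Using the elementary bound
$\varphi(n)\geq c_4\sqrt n\,\tau(n)\log 3n$ and then \eqref{dobr}, we find
\[
   c_4\sqrt n\leq c_3\,\eps^{-1}d^9(1+d/m)\leq c_5\,\eps^{-1}d^{11}.
\]
We record the conclusion.

\begin{prop}\label{prop_index}
  There is an effectively computable absolute constant $A\geq1$ such that, if $0<\eps\leq1$ and
  $|\Delta_n|\geq\eps\varphi(n)m$, then $n\leq(3d/\eps)^A$.
\end{prop}

\subsection{A regularized energy}
Fix $0<\delta\leq\frac12$ and put $r=1-\delta$. For $|z|\leq1$ we have
\[
   |1-rz|^2-r|1-z|^2=(1-r)(1-r|z|^2)\geq0,\qquad |1-rz|\leq|1-z|+\delta .
\]
Since $\frac12\log r\geq-\delta$, for $|z|\leq1$ and $z\neq1$ this gives
\begin{equation}\label{smooth}
   -\delta\leq\log|1-rz|-\log|1-z|\leq\log\left(1+\frac{\delta}{|1-z|}\right).
\end{equation}

If $g$ and $h$ are polynomials with folded roots $\beta_i$ and $\eta_j$ respectively, we define
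\[
   I(g,h)=-\sum_{i,j}\log|1-r\beta_i\bar\eta_j|
   =\operatorname{Re}\sum_{k\geq1}\frac{r^k}{k}\Bigl(\sum_i\beta_i^k\Bigr)
     \overline{\Bigl(\sum_j\eta_j^k\Bigr)} .
\]
The second expression and the Cauchy--Schwarz inequality show that
\begin{equation}\label{cs}
   I(g,g)\geq0,\qquad I(g,h)^2\leq I(g,g)\,I(h,h).
\end{equation}
To measure how near the roots come to the unit circle without lying on it, we put
\[
   \lambda(\beta)=\log^+\frac{\delta}{1-|\beta|^2}\quad\text{if }|\beta|<1,\qquad
   \lambda(\beta)=0\quad\text{if }|\beta|=1,
\]
and $\lambda(g)=\sum_i\lambda(\beta_i)$. Both $I(g,g)$ and $\lambda(g)$ are controlled by the
integrality of the discriminant.

\begin{prop}\label{prop_energy}
  Let $g\in\Z[x]$ have degree $s\geq1$. Assume that its roots are simple and non-zero, and that they
  are permuted by $z\mapsto1/\bar z$. Then
\[
   I(g,g)+\lambda(g)\leq 2s\log M(g)+s\log(1/\delta)+s^2\delta .
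\]
\end{prop}

\begin{proof}
  Let $a$ be the leading coefficient, $\gamma_i$ the roots and $\beta_i$ the folded roots. For
  $i\neq j$ the quotient
\[
   \frac{|\gamma_i-\gamma_j|}{\max(1,|\gamma_i|)\max(1,|\gamma_j|)}
\]
  is equal to $|1-\beta_i\bar\beta_j|$ if exactly one of $\gamma_i,\gamma_j$ has modulus greater than
  $1$, and to $|\beta_i-\beta_j|$ otherwise. In both cases it is at most $|1-\beta_i\bar\beta_j|$,
  because
\[
   |1-\beta_i\bar\beta_j|^2-|\beta_i-\beta_j|^2=(1-|\beta_i|^2)(1-|\beta_j|^2)\geq0 .
\]
  Taking the product over the ordered pairs we obtain
\[
   1\leq|\disc g|=|a|^{2s-2}\prod_{i\neq j}|\gamma_i-\gamma_j|
   \leq M(g)^{2s-2}\prod_{i\neq j}|1-\beta_i\bar\beta_j|,
\]
  and therefore
\begin{equation}\label{discr}
   -\sum_{i\neq j}\log|1-\beta_i\bar\beta_j|\leq 2s\log M(g).
\end{equation}

  We now compare $I(g,g)$ with this sum. Each of the $s$ diagonal terms of $I(g,g)$ is at most
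  $\log(1/\delta)$. By \eqref{smooth}, the term of index $(i,j)$ with $i\neq j$ is at most
  $-\log|1-\beta_i\bar\beta_j|+\delta$. For some pairs we can do better. If $|\gamma_i|\neq1$ there is
  an index $i'\neq i$ with $\gamma_{i'}=1/\bar\gamma_i$, and hence with $\beta_{i'}=\beta_i$. Since
  $1-r|\beta_i|^2\geq\max(\delta,1-|\beta_i|^2)$, the term of index $(i,i')$ is at most
\[
   -\log\max(\delta,1-|\beta_i|^2)=-\log|1-\beta_i\bar\beta_{i'}|-\lambda(\beta_i).
\]
  The ordered pairs $(i,i')$ are distinct, so adding all the terms and applying \eqref{discr} gives
  the statement.
\end{proof}

\subsection{Sums of values of Euler's function}
For a finite set $\cN$ of positive integers we put
\[
   D(\cN)=\sum_{n\in\cN}\varphi(n),
\]
which is the number of roots of unity whose order belongs to $\cN$. Our estimates will apply to
$D(\cN)$, and the following proposition turns them into estimates for the cardinality of $\cN$.

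\begin{prop}\label{prop_phi}
  For every finite set $\cN$ of positive integers we have $\#\cN\leq c_6\sqrt{D(\cN)}$.
\end{prop}

It will be deduced from Lemma \ref{lemma_phi} in the last section.

\section{The norms on average over a set of indices}

Fix a real number $X\geq3d$, and put
\[
   \delta=X^{-4},\qquad L=\log X,\qquad W=d(m+L),
\]
so that $L\geq1$ and $W\geq d$. The arguments of two distinct roots of unity of order at most $X$
differ by at least $2\pi/X^2$ modulo $2\pi$, so the distance between the two roots is at least
$4/X^2$. We say that a point $\beta$ is \emph{near} such a root $\zeta$ if $|\beta-\zeta|<2/X^2$. Any
point is near at most one root of unity of order at most $X$.

Proposition \ref{prop_energy} gives no information on the distance between a root of unity and a
conjugate of $\alpha$ of modulus $1$. For this reason we restrict to the indices $n\leq X$ which
satisfy the following requirement.

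\begin{condition}\label{cond}
  No conjugate of $\alpha$ of modulus $1$ is near a primitive $n$-th root of unity.
\end{condition}

A conjugate $\gamma$ of modulus $1$ makes the condition fail for at most one $n\leq X$. It is not
real, because $\alpha\neq\pm1$, and $\bar\gamma$ makes the condition fail for the same $n$. Hence at
most $u/2$ indices $n\leq X$ are excluded.

Let $\cN$ be a non-empty set of indices $n\leq X$ satisfying Condition \ref{cond}, and put
\[
   F(x)=\prod_{n\in\cN}\Phi_n(x),\qquad D=D(\cN)=\deg F\leq X^2 .
\]
The polynomial $F$ satisfies the hypotheses of Prop.~\ref{prop_energy} and has Mahler measure $1$, so
\begin{equation}\label{enF}
   I(F,F)\leq 4DL+1\leq 5DL .
\end{equation}

The roots of $f$ need not be permuted by $z\mapsto1/\bar z$. If they are, we put $g=f$ and
$\kappa=1$. If they are not, the irreducible polynomials $f(x)$ and $x^df(1/x)$ have no common root,
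and we put $g(x)=f(x)\cdot x^df(1/x)$ and $\kappa=2$. In both cases $g$ satisfies the hypotheses of
Prop.~\ref{prop_energy}, it has degree $\kappa d$, we have $\log M(g)=\kappa m$, and $|g|=|f|^\kappa$
on the unit circle. In particular the roots of $g$ of modulus $1$ are conjugates of $\alpha$, and no
folded root of $g$ is a root of unity. The proposition gives
\begin{equation}\label{eng}
   I(g,g)+\lambda(g)\leq 8dm+8dL+1\leq 9W,
\end{equation}
and both terms on the left are non-negative.

Let $\beta_i$ be the folded roots of $g$. By \eqref{res} and \eqref{circle} we have
\[
   \kappa\sum_{n\in\cN}\Delta_n=\sum_{F(\zeta)=0}\bigl(\log|g(\zeta)|-\log M(g)\bigr)
   =\sum_{i}\sum_{F(\zeta)=0}\log|1-\beta_i\bar\zeta|,
\]
which we rewrite as
\begin{equation}\label{split}
   \kappa\sum_{n\in\cN}\Delta_n=-I(g,F)-\sum_i\sum_{F(\zeta)=0}\rho(\beta_i,\zeta),
\end{equation}
where $\rho(\beta,\zeta)=\log|1-r\beta\bar\zeta|-\log|1-\beta\bar\zeta|$. Since
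$|1-\beta\bar\zeta|=|\zeta-\beta|$, the inequalities \eqref{smooth} become
\[
   -\delta\leq\rho(\beta,\zeta)\leq\log\left(1+\frac{\delta}{|\zeta-\beta|}\right).
\]

Fix $i$. If $\beta_i$ is not near $\zeta$, then $|\rho(\beta_i,\zeta)|\leq\delta X^2/2$. There are at
most $X^2$ such roots $\zeta$, so together they contribute at most $\frac12$. There remains at most one
root $\zeta$ of $F$, with $\beta_i$ near $\zeta$. If it exists, then $|\beta_i|<1$ by Condition
\ref{cond}, and
\[
   |\zeta-\beta_i|\geq1-|\beta_i|\geq\tfrac12(1-|\beta_i|^2),
\]
so that
\[
   |\rho(\beta_i,\zeta)|\leq\log\bigl(1+2e^{\lambda(\beta_i)}\bigr)\leq\lambda(\beta_i)+\log3 .
\]
Summing over the at most $2d$ values of $i$ and using \eqref{eng}, we see that the double sum in
\eqref{split} has absolute value at most $\lambda(g)+4d\leq13W$. On the other hand \eqref{cs},
\eqref{enF} and \eqref{eng} give $I(g,F)^2\leq45\,DLW$. Therefore
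\begin{equation}\label{signed}
   \Bigl|\sum_{n\in\cN}\Delta_n\Bigr|\leq\sqrt{45\,D(\cN)LW}+13W,
\end{equation}
and this is trivially true for the empty set as well.

Nothing was assumed on the structure of $\cN$, so we may apply \eqref{signed} separately to the subset
$\cN_+$ where $\Delta_n\geq0$ and to its complement $\cN_-$. Since
$\sqrt{D(\cN_+)}+\sqrt{D(\cN_-)}\leq\sqrt{2D(\cN)}$, adding the two inequalities proves the following
theorem.

\begin{theo}\label{theo_mean}
  Let $X\geq3d$. All the indices $n\leq X$ satisfy Condition \ref{cond}, with at most $u/2$
  exceptions. For every set $\cN$ of indices $n\leq X$ satisfying it, we have
\[
   \sum_{n\in\cN}\bigl|\log R_n-\varphi(n)m\bigr|
   \leq10\sqrt{D(\cN)\,d\,(m+\log X)\log X}+26\,d\,(m+\log X).
\]
\end{theo}

\section{Cyclotomic polynomials taking a unit value}

Let $0<\eps\leq1$, and consider the indices $n$ such that $|\Delta_n|\geq\eps\varphi(n)m$. By
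Prop.~\ref{prop_index} they are all at most $X=(3d/\eps)^A$, and $X\geq3d$. Let $\cN$ be the set of
those which satisfy Condition \ref{cond} for this $X$, and put
\[
   D=D(\cN),\qquad T=1+\frac{\log X}{m}.
\]
The sum in Theorem \ref{theo_mean} is at least $\eps Dm$. We have $m+\log X=mT$, $\log X\leq mT$ and
$T\geq1$, so dividing by $m$ we obtain
\[
   \eps D\leq10\,T\sqrt{dD}+26\,dT^2 .
\]
Thus $y=\eps\sqrt D/(T\sqrt d)$ satisfies $y^2\leq10y+26\eps\leq10y+26$, which forces $y<13$. By
Prop.~\ref{prop_phi} we conclude that
\[
   \#\cN\leq c_6\sqrt D\leq13\,c_6\,\eps^{-1}T\sqrt d .
\]
Counting also the at most $u/2$ indices for which the condition fails, we arrive at the next result.

\begin{theo}\label{theo_dev}
  For $0<\eps\leq1$, the inequalities
\[
   M(\alpha)^{(1-\eps)\varphi(n)}<|N_{\Q(\alpha)/\Q}(\Phi_n(\alpha))|<M(\alpha)^{(1+\eps)\varphi(n)}
\]
  hold for all $n\geq1$, with at most
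\[
   \frac u2+c_7\,\frac{\sqrt d}{\eps}\left(1+\frac{\log(3d/\eps)}{\log M(\alpha)}\right)
\]
  exceptions.
\end{theo}

For $\eps=1$ the first inequality says exactly that $\Phi_n(\alpha)$ is not a unit. Moreover
$\Phi_n(\alpha)$ divides $\alpha^n-1$, so it is a unit whenever $\alpha^n-1$ is. Together with
$u\leq d$ and \eqref{dobr}, this answers Silverman's question.

\begin{theo}\label{theo_units}
  Let $\alpha$ be a non-zero algebraic integer of degree $d$ which is not a root of unity, and let
  $u$ be the number of its conjugates of modulus $1$. Then
\[
   E(\alpha)\leq U(\alpha)\leq\frac u2+c_7\sqrt d\left(1+\frac{\log3d}{\log M(\alpha)}\right)
   \leq\frac u2+c_8\sqrt d\,\frac{(\log3d)^4}{(\log\log3d)^3}.
\]
  In particular $U(\alpha)\leq(\frac12+o(1))d$ as $d\to\infty$, uniformly in $\alpha$, and
  $U(\alpha)\leq d+c_9$ for every $\alpha$.
\end{theo}

When $u=0$ and $M(\alpha)\geq d$ the theorem gives $U(\alpha)=O(\sqrt d)$. To see that this order is
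attained, even by reciprocal units, we perturb the middle coefficient of a polynomial with many
cyclotomic factors, following the idea of \cite{MPV}. Let $N\geq4$, let $F=\prod_{n\leq N}\Phi_n$ and
$D=\deg F$, and for an integer $K\geq3$ consider
\[
   f_K(x)=(x^2-Kx+1)F(x)^2+x^{D+1}.
\]
It is monic and reciprocal of degree $d=2D+2$, and $d\leq N^2$ because $D\leq1+N(N-1)/2$. From
$x^DF(1/x)=-F(x)$ we get, for $|z|=1$,
\[
   z^{-D-1}f_K(z)=(K-z-\bar z)\,|F(z)|^2+1 .
\]
Hence $f_K$ has no root on the unit circle, and $M(f_K)\geq(K-2)M(F)^2=K-2$ by Jensen's formula. At
each root of $F$ the value of $f_K$ has modulus $1$, so $|\Res(f_K,\Phi_n)|=1$ for all $n\leq N$.

As a polynomial in $K$ and $x$, $f_K$ has degree one in $K$, and its two coefficients $-xF^2$ and
$(x^2+1)F^2+x^{D+1}$ are coprime. It is therefore irreducible, and by Hilbert's irreducibility theorem
$f_K(x)$ is irreducible over $\Q$ for infinitely many positive integers $K$. Taking a root of $f_K$
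for such a $K\geq d+2$ proves the following.

\begin{prop}\label{prop_sharp}
  For infinitely many $d$ there is a reciprocal unit $\alpha$ of degree $d$, with no conjugate of
  modulus $1$ and with $M(\alpha)\geq d$, such that $\alpha^n-1$ is a unit for all
  $1\leq n\leq\sqrt d$.
\end{prop}

\section{Small values of Euler's function}

It remains to prove Prop.~\ref{prop_phi}. It follows from a classical fact, whose short proof we
include.

\begin{lemma}\label{lemma_phi}
  For every real $y>0$ there are at most $c_{10}\,y$ positive integers $n$ with $\varphi(n)\leq y$.
\end{lemma}

\begin{proof}
  We have $(n/\varphi(n))^2=\sum_{k\mid n}h(k)$, where $h$ is the multiplicative function supported
  on the squarefree integers with $h(p)=(2p-1)/(p-1)^2$ at the primes. The sum
  $C=\sum_kh(k)/k=\prod_p(1+h(p)/p)$ is finite, and for every $t>0$ we have
\[
   \sum_{n\leq t}\left(\frac n{\varphi(n)}\right)^2=\sum_kh(k)\left\lfloor\frac tk\right\rfloor
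   \leq Ct .
\]
  For $j\geq0$, an integer $n$ with $2^jy<n\leq2^{j+1}y$ and $\varphi(n)\leq y$ satisfies
  $(n/\varphi(n))^2>4^j$, so there are at most $4^{-j}\cdot2^{j+1}Cy$ of them. Summing over $j$, and
  adding the integers $n\leq y$, we obtain the statement with $c_{10}=1+4C$.
\end{proof}

Now let $\cN$ have $k\geq1$ elements, and apply the lemma with $y=k/(2c_{10})$. At least $k/2$
elements of $\cN$ satisfy $\varphi(n)>y$, and so $D(\cN)\geq k^2/(4c_{10})$. This is
Prop.~\ref{prop_phi} with $c_6=2\sqrt{c_{10}}$.

\end{document}
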